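\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\wt}{wt}

\title[Equilibria of elliptic Calogero--Moser systems]{Equilibria of elliptic Calogero--Moser systems\\ of types $B$, $C$ and $D$}
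\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vacua of $\mathcal N=1^*$ gauge theory on a circle are expected to be the critical points of a twisted elliptic Calogero--Moser potential, with the gapped vacua in bijection with the isolated ones. Outside type $A$ these points have been found only in low rank, mostly by numerical search. We study types $B$, $C$ and $D$ in all ranks, on a generic elliptic curve.

(i) We complete the critical locus by allowing the particles to collide. Every component of the completed locus is parametrized bijectively by a product of projective lines, and we give an explicit generating function for the number of components of each dimension.

(ii) We show that the expected bijection fails. For $\so(M)$ with $M$ large, there are far fewer isolated critical points than nilpotent orbits with semisimple centralizer, although each such orbit carries a gapped vacuum.

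We also prove the numerical counts $7$, $17$ and $34$ of Bourget and Troost for $\so(5)$, $\so(7)$ and $\so(8)$. The proofs turn equilibria into rational curves on an Okamoto surface with a $D_4$ singularity, and count these curves by smoothing the singularity.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item $E$ is a complex elliptic curve with half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. We scale its lattice so that a function $x=\wp(z)+\text{const}$ satisfies
\[
x_z^2=4P(x),\qquad P(x)=x(x-1)(x-t),
\]
and so that the values $e_a=x(\omega_a)$ are $(e_0,e_1,e_2,e_3)=(\infty,t,0,1)$.
\item As labels of half-periods, $a$ runs over $0,1,2,3$ and $\{i,j,k\}=\{1,2,3\}$. We write $\partial=d/dx$.
\item \emph{Generic} means for all but finitely many $t$. The exceptional set may depend on the degree $M$. Identities of series are read coefficient by coefficient.
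\end{itemize}

\section{Introduction}

The $\mathcal N=1^*$ theory is a massive deformation of $\mathcal N=4$ super Yang--Mills theory. Dorey \cite{Dor} in type $A$, and Kumar and Troost \cite{KT} in general, argued that its exact superpotential on $\mathbb R^3\times S^1$ is the potential of the twisted elliptic Calogero--Moser system. This leads to a purely algebraic problem: find the complex equilibria of that system.

\subsection{The equilibrium problem}
Let $n=\lfloor M/2\rfloor$. The potential for $\so(M)$ is the function on $E^n$ given by
\[
\cW_M=\sum_{l<l'}\big(\wp(z_l-z_{l'})+\wp(z_l+z_{l'})\big)
+\frac{M-2n}{2}\sum_l\big(\wp(z_l)+\wp(z_l-\omega_1)\big).
\]
It has type $D_n$ for even $M$ and twisted type $B_n$ for odd $M$. Up to a constant, the twisted potential of type $C_n$ is $\cW_{2n+1}$ on an isogenous curve \cite[\S2.2]{BT1}, so it needs no separate treatment.

Let $\Crit_M$ be the set of critical points of $\cW_M$ modulo permutations and sign changes. We embed it in $\mathrm{Sym}^n\PP^1=\PP^n$ by the divisor $\sum_l x(z_l)$, and we write $I_M$ for the number of its isolated points. To allow collisions, we regard the particles as poles of a Schr\"odinger potential.

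\begin{definition}
An \emph{admissible potential} is a function
\begin{equation}\label{e:V}
V=\sum_a\Big(\theta_a^2-\frac14\Big)\wp(z-\omega_a)+\sum_l m_l(m_l+1)\big(\wp(z-z_l)+\wp(z+z_l)\big)
\end{equation}
with the following properties. The $\theta_a$ are non-negative integers with even sum, the $m_l$ are positive integers, and the points $\pm z_l$ are pairwise distinct. For every $\lambda\in\C$, all solutions of $\psi_{zz}=(V+\lambda)\psi$ are meromorphic at the points $\pm z_l$. The \emph{degree} of $V$ is
\[
M(V)=\frac12\sum_a\theta_a^2+\sum_l m_l(m_l+1).
\]
The \emph{completed critical locus} $\cV_M$ is the set of admissible potentials of degree $M$ with $\theta_2$ and $\theta_3$ even.
\end{definition}

On $\cV_M$ we have $\theta_0\equiv\theta_1\equiv M\pmod 2$. Hence the divisor
\[
\Delta(V)=\sum_a\lfloor\theta_a^2/4\rfloor\,[e_a]+\sum_l\tfrac12m_l(m_l+1)\,[x(z_l)]
\]
has degree $n$ and determines $V$. This embeds $\cV_M$ in $\PP^n$. The open subset of reduced divisors in $\cV_M$ is exactly $\Crit_M$ (Proposition~\ref{p:crit}).

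\subsection{Main results}

\subsubsection{The completed critical locus}
Put
\begin{align*}
F_+(s)&=1+2s+(y+1)s^2+6s^3+9s^4+4\sum_{r\ge5}(r-2)s^r,\\
F_-(s)&=1+(y-1)s^2+s^4 .
\end{align*}

\begin{theorem}[cf.~Section~\ref{ss:complete}]\label{t:A}
For generic $t$, the set $\cV_M$ is closed in $\PP^n$, and each of its connected components is the image of an injective morphism $(\PP^1)^d\to\PP^n$ for some $d\ge0$. The number $N_{M,d}$ of components of dimension $d$ is given by
\[
\sum_{M,d}N_{M,d}\,q^My^d=\frac12\Big(\prod_{j\ \mathrm{odd}}F_+(q^j)+\prod_{j\ \mathrm{odd}}F_-(q^j)\Big)\prod_{k\ge1}\frac1{(1-q^{4k})^2}.
\]
\end{theorem}

The formula has the shape suggested by the semiclassical analysis of the gauge theory. Nilpotent $O(M)$-orbits correspond to partitions of $M$ in which each even part $j$ has even multiplicity $r_j$. The reductive centralizer is $\prod_{j\ \mathrm{odd}}O(r_j)\times\prod_{j\ \mathrm{even}}Sp(r_j)$. Expanding the products gives a sum over these orbits. A factor $Sp(2k)$ contributes its dual Coxeter number $k+1$, and a factor $O(r)$ with $r\ge5$ contributes four times its dual Coxeter number. Only the factors $O(2)$ produce continuous families. For $M=5$ the four orbits give $6+2+1+1$ isolated points, in agreement with the count for $SO(5)_+$ in \cite[Table~3]{BT3}.

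\subsubsection{Isolated equilibria}
Let $J_M$ be the number of isolated points of $\cV_M$ with all $\theta_a\le2$. It is computed by the explicit series in Corollary~\ref{c:theta}. The first values are
\[
\begin{array}{c|cccccccc}
M&3&4&5&6&7&8&9&10\\ \hline
N_{M,0}&4&9&10&16&30&54&72&102\\
N_{M,1}&0&0&1&3&2&0&6&15\\
J_M&4&9&10&16&26&54&57&102
\end{array}
\]
Let $O_M$ be the number of nilpotent $O(M)$-orbits whose reductive centralizer has semisimple (possibly zero) Lie algebra.

\begin{theorem}[cf.~Section~\ref{ss:isolated}]\label{t:B}
The values of $I_M$ for generic $t$ satisfy the following.
\begin{enumerate}
\item $I_M\le J_M$, with equality for $M\le8$.
\item As $M\to\infty$,
\[
\log J_M\le\big(\sqrt{3/8}+o(1)\big)\pi\sqrt M,\qquad \log O_M\ge\big(2/3-o(1)\big)\pi\sqrt M .
\]
In particular $I_M/O_M\to0$.
\end{enumerate}
\end{theorem}

A bijection between isolated equilibria and gapped vacua was tested in low rank in \cite{BT1,BT3}. It is formulated for every gauge algebra and every global form as the main claim of \cite{AABTV}. In the semiclassical description used in those papers, each orbit counted by $O_M$ carries at least one gapped vacuum. Changing the global form changes the number of isolated equilibria only by a bounded factor. So Theorem~\ref{t:B} rules out the bijection for every global form of $\so(M)$ once $M$ is large. The first isolated points of $\cV_M$ that are not critical points occur for $\so(7)$, where $26$ of the $30$ are critical.

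\subsubsection{Rational curves}
Both theorems come from a count of curves. The monodromy of $\psi_{zz}=(V+\lambda)\psi$, as $\lambda$ varies, traces a rational curve on a surface $S$ which contains a $D_4$ configuration of $(-2)$-curves. In Section~\ref{s:curves} we show that the curves obtained are exactly the rational curves of anticanonical degree one. For generic $t$ they cross the configuration transversally, and the crossings determine the set of potentials attached to the curve. In Section~\ref{s:degen} we count the curves with prescribed crossings. They are the coefficients in the expansion of
\[
\prod_{k\ge1}(1-q^{2k})^{-6}\sum_{\varpi\in D_4^*}e^{\varpi}q^{|\varpi|^2}
\]
in monomials in four characters of $\so(8)$ (Theorem~\ref{t:count}).

\subsection{Relation to previous works}

\subsubsection{Gauge theory}
The massive vacua in type $A$ were described by Donagi and Witten \cite{DW} and Dorey \cite{Dor}. For orthogonal and symplectic groups, the semiclassical count on $\mathbb R^4$ is due to Naculich, Schnitzer and Wyllard \cite{NSW} and to Bourget and Troost \cite{BT2}. The closest work to ours is that of Bourget and Troost on the integrable system. They found the isolated equilibria for $\so(5)$, $\so(7)$ and $\so(8)$ numerically \cite{BT1}, and they described the continuous branch for $\so(5)$ and the role of discrete Wilson lines \cite{BT3}. The later papers \cite{AABTV,FK} concern global forms and the untwisted systems. Outside type $A$, their examples are again of low rank.

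\subsubsection{Finite-gap theory}
The link between equilibria and Schr\"odinger operators goes back to Airault, McKean and Moser \cite{AMM}. If the $\theta_a$ in \eqref{e:V} lie in $\frac12+\Z$, then $V$ is an even finite-gap potential. Treibich \cite{Tre} used rational curves on rational surfaces to show that there are generically $27$ of these with two pairs of moving poles. Chou, Wang and Wu \cite{CWW} obtained this number, with multiplicities, on every elliptic curve. In Section~\ref{s:degen} we use a counting technique found in \cite[\S\S4.1, 7.3]{CWW}: add a constant to the equations, rescale near the degenerate points, and exclude escape to the boundary. Our potentials have logarithmic monodromy at the half-periods and are not finite-gap.

\subsubsection{Okamoto surfaces and curve counting}
The surface $S$ compactifies Okamoto's space of initial conditions for a special Painlev\'e~VI equation \cite{Oka}. Its interpretation as a moduli space of connections is known \cite{IIS}, and we derive the part we need in coordinates. Spectral curves of the Inozemtsev system are placed on the corresponding four-point Hitchin surface in \cite{ACL}. Theorem~\ref{t:count} is a formula of the kind found by Abramovich--Bertram and Vakil \cite{AB,Vak} for one $(-2)$-curve. Its enumerative input is the local computation of Bryan and Leung \cite{BL}.

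\subsection{Future perspectives}
We do not determine $I_M$ exactly for $M\ge9$. The difference $J_M-I_M$ counts isolated potentials with all $\theta_a\le2$ and some $m_l\ge2$. Symmetry can force such a pole (Example~\ref{ex:12}), and we do not know whether that is the only source. The exceptional root systems also remain open.

\section{Log-free conditions and the Okamoto surface}

\subsection{Log-free conditions}
Let $d\ge0$ be an integer and let
\[
V=\frac{d^2-1}{4\zeta^2}+\sum_{l\ge-1}c_l\zeta^l
\]
near $\zeta=0$. The Frobenius method gives a basis $\psi_+$, $\psi_-+\gamma(\lambda)\psi_+\log\zeta$ of solutions of $\psi_{\zeta\zeta}=(V+\lambda)\psi$. Here $\zeta^{-(1\pm d)/2}\psi_\pm$ is holomorphic in $\zeta$ and entire in $\lambda$, the Wronskian is a nonzero constant, and $\gamma$ is a polynomial.

\begin{lemma}\label{l:frob}
If $d$ is even, then $\gamma$ is nonzero of degree $d/2$. If $d=2m+1$, then $\gamma\equiv0$ if and only if $c_{-1}=c_1=\dots=c_{2m-1}=0$.
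\end{lemma}

\begin{proof}
For $d=0$ we have $\gamma=1$. For $d>0$ the coefficients of $\psi_-$ satisfy $b_0=1$ and
\[
k(k-d)b_k=\lambda b_{k-2}+\sum_l c_lb_{k-2-l}\qquad(0<k<d),
\]
and $\gamma$ is a nonzero constant times the right side at $k=d$. By induction the right side has degree at most $k/2$ in $\lambda$, with equality for even $k$. The second statement is \cite[Proposition~3.3]{DG}.
\end{proof}

\begin{proposition}\label{p:crit}
$\Crit_M$ is the set of reduced divisors in $\cV_M$.
\end{proposition}

\begin{proof}
Let $\bar\theta=(0,0,0,0)$ for even $M$ and $\bar\theta=(1,1,0,0)$ for odd $M$. To a point $(z_1,\dots,z_n)$ at which $\cW_M$ is regular, attach
\[
V=\sum_a(\bar\theta_a-\tfrac14)\wp(z-\omega_a)+2\sum_l\big(\wp(z-z_l)+\wp(z+z_l)\big).
\]
This gives exactly the functions \eqref{e:V} with the degree and parities of $\cV_M$ and with reduced $\Delta(V)$. If $z_l=\omega_a$, then $\bar\theta_a=0$ and $\theta_a=2$, and $\partial\cW_M/\partial z_l$ vanishes by parity. Otherwise, the identity $\sum_a\wp'(z-\omega_a)=8\wp'(2z)$ shows that the coefficient of $z-z_l$ in $V$ is $2\,\partial\cW_M/\partial z_l$. Now apply Lemma~\ref{l:frob} with $m=1$.
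\end{proof}

\subsection{The surface}\label{ss:surface}
Put $X_i=X-e_iH$, so that $X_2=X$. The affine surface
\begin{equation}\label{e:surface}
w^2=X_1X_2X_3
\end{equation}
has a $D_4$ singularity at the origin $o$. Its closure in $\PP(1,1,2,3)$, with coordinates $(T,H,X,w)$, is the surface $Y$ given by $w^2=\prod_i(X-e_iHT)$. The boundary $\Gamma=\{T=0\}$ is a cuspidal anticanonical curve. Its cusp is a second $D_4$ singularity of $Y$, and $u=HX/w$ is an affine coordinate on its smooth part.

Let $\bar S$ be obtained from $Y$ by minimally resolving the singular point on $\Gamma$ and blowing up the point $u=-1$ of $\Gamma$. Call the last exceptional curve $\Theta$. Let $S\to\bar S$ be the minimal resolution of $o$.

Put $p=X/H$. Over $o$ lies $R=R_*+R_1+R_2+R_3$, where $p$ is a coordinate on the central curve $R_*$ and $p=e_i$ on $R_i$. Over the cusp lie curves $D_*,D_1,D_2,D_3$, labelled in the same way. If $D_0$ is the strict transform of $\Gamma$, then $\Gamma$ pulls back to $D+\Theta$, where
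\[
D=2D_*+D_0+D_1+D_2+D_3\in|-K_S|.
\]
We use the following charts, which are read off from the blow-ups.
\begin{enumerate}
\item[(S1)] Along $R_i\setminus R_*$, the coordinates are $(H,w/H^2)$. Here $R_i=\{H=0\}$ and $P(p)=H(w/H^2)^2$.
\item[(S2)] Along $R_*\setminus\bigcup R_i$, the coordinates are $(\sqrt X,H/X)$. Each $X_i$ vanishes to order exactly $2$ there, and $w$ to order exactly $3$.
\item[(S3)] Along $D_i\setminus D_*$, the coordinates are $s=1/H$ and $\mu=w/H$. Here $D_i=\{s=0\}$ and $P(p)=s\mu^2$.
\item[(S4)] On $Y$, along the smooth part of $\Gamma$, the coordinates are $r=X/w$ and $u=Hr$. On $\Gamma=\{r=0\}$ the regular functions $r^2X$ and $\kappa=Hw/X^2$ restrict to $1$ and $u$. Along $\Theta\setminus D$, the coordinates are $r$ and
\[
\nu=(1+u)/r=H+w/X .
\]
\end{enumerate}

\subsection{Unipotent modules}
Let $K\supset\C$ be a field. We call a rank two differential module over $K(x)$ \emph{unipotent} if it extends to a connection on $\PP^1$ with logarithmic poles at the $e_a$, nilpotent residues, and no other poles. By Deligne's theorem \cite{Del}, this extension is unique. It exists when the module is regular singular with integer exponents and has no logarithms outside the $e_a$.

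To a $K$-point of $\bar S\setminus(D\cup\{o\})$ we attach the module generated by $\phi$ with the relation
\begin{equation}\label{e:scalar}
\partial(P\partial\phi)-\frac{H}{Hx-X}\,P\partial\phi=Q\phi,\qquad Q=H-\frac{w}{Hx-X}.
\end{equation}
This makes sense on $\Theta\setminus D$, because in the chart (S4)
\begin{equation}\label{e:Qchart}
\frac{H}{Hx-X}=\frac{-\kappa r}{1-\kappa rx},\qquad Q=\nu+\frac{\kappa x}{1-\kappa rx}.
\end{equation}

\begin{lemma}\label{l:normal}
This is a bijection from the $K$-points of $\bar S\setminus(D\cup\{o\})$ to the isomorphism classes of irreducible unipotent modules. These modules are absolutely irreducible, and their four residues are nonzero. A reducible unipotent module has a strictly triangular connection matrix.
\end{lemma}

\begin{proof}
The residues are nilpotent, so the bundle and all its invariant line subbundles have degree zero.

Suppose the bundle is trivial. The connection matrix is $\sum_iA_i/(x-e_i)$, where the $A_i$ and $A_0=-\sum A_i$ are nilpotent. An invariant line subbundle is constant. So the module is reducible, over $K$ or any extension, exactly when the $A_a$ are proportional. Three nilpotent matrices with zero sum are proportional, so in the irreducible case all $A_a$ are nonzero. Normalize $\sum A_i$ to $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The connection matrix is then $\Phi/P$ with
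\begin{equation}\label{e:Phi}
\Phi=\begin{pmatrix}a_1x+a_0&Hx-X\\ x^2+\cdots&-a_1x-a_0\end{pmatrix},\qquad -\det\Phi=HP .
\end{equation}
Irreducibility means $(H,X)\ne(0,0)$. The remaining conjugations add a multiple of $Hx-X$ to $a_1x+a_0$. Hence $H$, $X$ and $w=a_1X+a_0H$ are complete invariants. The condition that $Hx-X$ divide $HP-(a_1x+a_0)^2$, with monic quadratic quotient, is \eqref{e:surface}. Eliminating the second basis vector gives \eqref{e:scalar}.

Suppose the bundle is $\cO(m)\oplus\cO(-m)$ with $m>0$. Since $\cO(m)$ is not invariant, the connection induces a nonzero map $\cO(m)\to\cO(2-m)$. So $m=1$ and this map is an isomorphism. A generator $\phi$ of $\cO(1)$ over $\mathbb A^1$ then satisfies a Fuchsian equation which is singular only at the $e_a$. Its exponents are $0,0$ at each $e_i$ and are equal at infinity. Thus it is $\partial(P\partial\phi)=(\nu-x)\phi$ for a unique $\nu$, which is \eqref{e:scalar} on $\Theta$. Conversely, this equation defines such a connection for every $\nu$. Its residues are nonzero, and it is irreducible because the bundle has no line subbundle of degree zero.
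\end{proof}

From \eqref{e:Phi} and $(A_0+A_i)^2=(A_j+A_k)^2$ we also get
\begin{equation}\label{e:traces}
\tr A_jA_k=\tr A_0A_i=X_i/P'(e_i).
\end{equation}

\subsection{Slopes}
Now let $K=\C(\lambda)$. An irreducible unipotent module is the same as a morphism $f\colon\PP^1\to S$ whose image is not contained in $D\cup R$. We denote the module by $\cN_f$. The usual Newton polygon argument detects the points where $f$ meets $D$.

Fix $\lambda_0\in\PP^1$ and let $\ord$ be the order along $\lambda=\lambda_0$ on $\C(x,\lambda)$. Given a basis $(\phi_1,\phi_2)$ of a rank two module and an integer $k$, put
\[
\deg(\alpha\phi_1+\beta\phi_2)=\max(-2\ord\alpha,\ k-2\ord\beta).
\]
Two such functions differ by a bounded amount. So the \emph{slope}
\[
\max\Big(0,\ \sup_\psi\limsup_{m\to\infty}\frac{\deg\partial^m\psi}{m}\Big)
\]
depends only on the module and on $\lambda_0$. It vanishes if some connection matrix has $\ord\ge0$. In particular it vanishes for a reducible unipotent module, since a strictly triangular matrix can be rescaled.

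Suppose the module is generated by $\phi$ with $\partial^2\phi=g\,\partial\phi+h\phi$, where $\ord g\ge0$ and $k=-\ord h>0$. Use the basis $(\phi,\partial\phi)$ and this $k$. Up to terms of lower degree, $\partial$ sends $\alpha\phi+\beta\partial\phi$ to $\beta h\phi+\alpha\partial\phi$. Hence, for all $\psi\ne0$,
\begin{equation}\label{e:deg}
\deg\partial\psi=\deg\psi+k,\qquad\deg(\partial^2\psi-h\psi)<\deg(h\psi).
\end{equation}
So whenever $\ord g\ge0$, the slope is $\max(0,-\ord h)$.

\begin{lemma}\label{l:slope}
The slope of $\cN_f$ at $\lambda_0$ is $\max(0,-\ord Q)$, and it equals the multiplicity of $\lambda_0$ in $f^*D$. When it is positive, the leading coefficient of $Q$ does not depend on $x$.
\end{lemma}

\begin{proof}
Let $m=\min(\ord H,\ord X)=\ord(Hx-X)$. Then $H/(Hx-X)$ has $\ord\ge0$, which gives the first assertion. By \eqref{e:surface} we have $2\ord w\ge3m$, so $\ord(Q-H)\ge m/2$. Consider the image of $\lambda_0$ in $Y$.

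If it is not on $\Gamma$, then $m\ge0$ and $\ord Q\ge0$. If it is the cusp, then $1/H$ is a local equation of $D$ and $X/H^2$ vanishes. Thus $m>2\ord H$, and $H$ is the leading term of $Q$. If it is a smooth point of $\Gamma$, use \eqref{e:Qchart}, which also covers the case $f(\PP^1)\subset\Theta$. There $\ord(Q-\nu)\ge0$, and $\nu$ is locally a morphism to $\PP^1$ with polar divisor $D$.
\end{proof}

\section{Potentials and rational curves}\label{s:curves}

\subsection{Lattices}
An \emph{$\mathbb A^1$-curve} will mean an irreducible rational curve $C\subset S$ with $C\cdot D=1$. It meets exactly one $D_a$ and does not meet $D_*$. By Lemma~\ref{l:slope} we may choose the coordinate on its normalization $f\colon\PP^1\to S$ so that $f^*D=[\infty]$ and $4Q=\lambda+O(1)$ at infinity. We always do so.

Let $V$ be admissible. Put
\[
\rho=\prod_i(x-e_i)^{1/4+\theta_i/2},\qquad \cL_V=\rho^{-1}(\partial_z^2-V)\rho=4P\partial^2+\cdots\in\C(x)[\partial].
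\]
The equation $\cL_V\phi=\lambda\phi$ has integer exponents everywhere. At infinity this holds because $\sum\theta_a$ is even. So it defines a unipotent module $\cN_V$ over $\C(\lambda)(x)$, with generator $\phi_V$. Its slope is $1$ at $\lambda=\infty$ and $0$ elsewhere. Therefore it is irreducible, and $\cN_V=\cN_{f_V}$ for a morphism with $f_V^*D=[\infty]$. Such a morphism is birational onto an $\mathbb A^1$-curve $C_V$.

A \emph{lattice} in $\cN_f$ is a free $\C(x)[\lambda]$-submodule of rank two which is stable under $\partial$. The first step of the next proof is the standard argument of the Krichever--Mumford dictionary \cite{Mum}.

\begin{proposition}\label{p:lattice}
Let $C$ be an $\mathbb A^1$-curve with normalization $f$. The map $V\mapsto L_V=\C(x)[\partial]\phi_V$ is a bijection from the admissible potentials with $C_V=C$ to the lattices in $\cN_f$ modulo $\C(\lambda)^*$.
\end{proposition}

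\begin{proof}
If $C_V=C$, then $f_V$ and $f$ differ by a unique affine change of $\lambda$. The resulting isomorphism $\cN_V\cong\cN_f$ is unique up to $\C(\lambda)^*$, by absolute irreducibility. So the map is well defined.

Let $L$ be a lattice, and use the degree at $\lambda_0=\infty$, where $k=1$. It is bounded below on $L\setminus\{0\}$. Two elements of equal degree are proportional over $\C(x)$ up to lower terms. Choose $\psi\in L\setminus\{0\}$ of least degree. By \eqref{e:deg}, the elements $\partial^m\psi$ form a $\C(x)$-basis of $L$, and
\[
\lambda\psi=\cL\psi,\qquad \cL=4P\partial^2+\cdots\in\C(x)[\partial].
\]
Write $\cL=\rho_1^{-1}(\partial_z^2-V)\rho_1$ with $V\in\C(x)$. The determinant of $\cN_f$ is trivial, so $\rho_1^4$ is rational.

For general $\lambda\in\C$, the equation $\cL\psi=\lambda\psi$ is regular singular with integer exponents, and it has no logarithms outside the $e_a$. So $V$ has at most double poles on $E$, and the exponent difference at $e_a$ is an integer $\theta_a\ge0$. At any other pole Lemma~\ref{l:frob} shows that the exponent difference is odd and the residue is zero. Hence $V$ has the form \eqref{e:V} up to a constant, with meromorphic solutions at the $\pm z_l$. Comparing exponents at the finite points shows that $\rho_1/\rho$ is rational. Comparing them at infinity shows that $\sum\theta_a$ is even. Thus $V$ is admissible once the constant is absorbed in $\lambda$, and $L=L_V$.

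A free generator of $L$ over $\C(x)[\partial]$ is unique up to $\C(x)^*$, and $\cL_V$ and $\cL$ have the same leading coefficient. So this construction, applied to $L_V$, returns $V$.
\end{proof}

For $\lambda_0\in\C$, let $\mathcal T_{\lambda_0}$ be the set of homothety classes of $\partial$-stable lattices in $\cN_f$ over the local ring of $\C(x)[\lambda]$ at $\lambda-\lambda_0$. It contains the span of $\phi$ and $\partial\phi$, by Lemma~\ref{l:slope}. Sums of stable lattices are stable, so $\mathcal T_{\lambda_0}$ is a connected subtree of the Bruhat--Tits tree. The neighbours of a vertex correspond to the rank one quotients of its reduction at $\lambda_0$. If $f(\lambda_0)\notin R$, the reduction is irreducible and the tree is a point.

At any other prime $\pi$ of $\C(x)[\lambda]$, the connection matrices in the proof of Lemma~\ref{l:normal} are integral, so a stable lattice exists. It is unique. Indeed $\pi\nmid\partial\pi$, so $\partial$ raises the order of a pole along $\pi$, and no stable lattice can have poles with respect to another. Consequently
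\begin{equation}\label{e:product}
\{V: C_V=C\}\;\cong\prod_{f(\lambda_0)\in R}\mathcal T_{\lambda_0}\;\neq\emptyset .
\end{equation}

\subsection{Degree formula}
For a class $\beta$ which has degree one on a single $D_a$ and degree zero on the other components of $D$, put
\[
M(\beta)=\begin{cases}2\,\beta\cdot\Theta+2&\text{if }a=0,\\ 2\,\beta\cdot\Theta+1&\text{if }a\ne0.\end{cases}
\]

\begin{lemma}\label{l:residue}
Every complete curve in $\bar S$ meets $D$. If $C$ is an $\mathbb A^1$-curve, then $C\cdot\Theta$ is the value at $\lambda=\infty$ of $u$ when $C$ meets $D_0$, and of $-\mu/P'(e_i)$ when $C$ meets $D_i$.
\end{lemma}

\begin{proof}
The form $\eta=(H\,dX-X\,dH)/w$ is the contraction of $dH\wedge dX/w$ with the Euler field. Both extend to the minimal resolution, so $\eta$ is regular on $S\setminus(D\cup\Theta)$. In the charts (S4) and (S3) respectively,
\[
\eta=-u\frac{dr}{r}+u\,d\log(r^2X)-du,\qquad \eta=\frac1{P'(p)}\Big(\mu\frac{ds}{s}+2\,d\mu\Big).
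\]
On $\Theta$ we have $u=-1$. So on a curve other than $\Theta$, the residue of $\eta$ at a point over $\Theta\setminus D$ is the local intersection number with $\Theta$. By the residue theorem, a complete curve which misses $D$ also misses $\Theta$. It would then lie in the affine surface, which is impossible.

If $C$ meets $D_i$, the residue at infinity is $\mu/P'(e_i)$. If $C\ne\Theta$ meets $D_0$, it is $-u(1+\iota)$, where $\iota$ is the local intersection number with $\Theta$. This equals $-u+\iota$, because $\iota>0$ forces $u=-1$. The residue theorem gives the claim. For $C=\Theta$ both sides are $-1$.
\end{proof}

\begin{proposition}\label{p:degree}
$M(V)=M(C_V)$ for every admissible $V$.
\end{proposition}

\begin{proof}
For an elliptic function $g$, let $\langle g\rangle$ be the sum over $z_0\in E$ of the coefficients of $(z-z_0)^{-2}$ in $g$. It vanishes on constants and on derivatives of elliptic functions. We have
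\[
\langle V\rangle=2M(V)-1,\qquad\langle x\rangle=1,\qquad\langle 1/(x-e_i)\rangle=1/P'(e_i).
\]
In the variable $z$, equation \eqref{e:scalar} reads $\phi_{zz}=G\phi_z+4Q\phi$, where $G=\partial_z\log((Hx-X)/x_z)$. Expand $G=G_0+O(1/\lambda)$ and $4Q=\lambda+Q_0+O(1/\lambda)$, and put $\lambda=k^2$.

The Riccati equation for $\phi_z/\phi$ has a unique solution $k+\cdots$ in $\C(E)((1/k))$. Its coefficient of $1/k$ is $\frac12(Q_0+G_0^2/4-\partial_zG_0/2)$. For the generator $\phi_V$ the corresponding coefficient is $V/2$, up to a constant. In the rank one quotient defined by this solution, the two generators differ by a nonzero element of $\C(E)((1/k))$. The coefficient of $1/k$ in the logarithmic derivative of such an element is a derivative. Therefore
\[
2M(V)-1=\langle Q_0\rangle+\langle G_0^2/4\rangle .
\]
If $C_V$ meets $D_i$, then $Q_0=-4\mu/(x-e_i)+\text{const}$, and $G_0$ has four simple poles with residues $\pm1$. This gives $2M(V)-1=1-4\mu/P'(e_i)$. If $C_V$ meets $D_0$, then $Q_0=4ux+\text{const}$ by \eqref{e:Qchart}, and $G_0$ has residues $3,-1,-1,-1$. This gives $2M(V)-1=3+4u$. Here $\mu$ and $u$ are evaluated at infinity, and Lemma~\ref{l:residue} finishes the proof.
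\end{proof}

\subsection{Generic transversality}

\begin{theorem}\label{t:trans}
Fix $M$. For generic $t$ there are finitely many $\mathbb A^1$-curves with $M(C)=M$. The normalization $f$ of each is an immersion with normal bundle $\cO(-1)$, and the divisor $f^*R$ is reduced.
\end{theorem}

\begin{proof}
We may assume $C\ne\Theta$. We compare the motion of $C$ in $t$ with the Painlev\'e~VI flow. This flow is the derivation $\delta$ with $\delta t=t(t-1)$ and
\[
\delta H=tH-X,\quad\delta X=2w+(t-1)X,\quad\delta w=\sum_{i<j}X_iX_j+(2t-1)w .
\]
One finds that $\delta X_i-2w$ equals $(2t-1)X_1$, $(t-1)X_2$, $tX_3$ for $i=1,2,3$. So $\delta$ preserves \eqref{e:surface}. Its local flow lifts to the minimal resolutions, so $\delta$ is regular along $R$ and tangent to the divisor swept out by each component. In the chart (S4),
\[
\delta r=-r^2X+t\kappa ur^2-tr,\qquad\delta\nu=t(\nu-\kappa u),\qquad \delta u=-\frac{1+u}{r}+\text{regular}.
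\]
Thus $\delta$ is regular along $\Theta\setminus D$. In the chart (S3),
\[
\delta s=s(p-t),\qquad\delta\mu=\frac{P'(p)}{s}+\mu(p+t-1).
\]

Let $f_t$ be a holomorphic family of normalizations of $\mathbb A^1$-curves over a disc in the $t$-line. Then
\[
v=\delta\circ f_t-t(t-1)\,\partial f_t/\partial t
\]
is a section of $f_t^*T_S$ which is holomorphic on $\C$. At infinity it has a simple pole, whose residue is a nonzero vector tangent to $D$. On $D_0$ this uses $u=C\cdot\Theta\ne-1$. The curve is transversal to $D$, so $v\wedge df_t$ has exactly a simple pole at infinity. It is a section of $f_t^*K_S^{-1}\otimes\Omega_{\PP^1}$, which has degree $-1$. Hence
\begin{equation}\label{e:nozero}
v\wedge df_t\ \text{ has no zero on }\C .
\end{equation}

Some combination of $\Theta$ and the components of $D$ is ample on $\bar S$. So the curves with $M(C)=M$ form a bounded family over the $t$-line. Suppose that for infinitely many $t$ one of them has a point where $df=0$, or where $f$ is tangent to a component of $R$, or where $f$ passes through two components of $R$. These conditions are constructible. So there is a family $f_t$ over a disc for which the same condition holds at $\lambda=0$ for all $t$. In the second case $v(0)$ is tangent to that component, and in the third case $v(0)=0$. All three cases contradict \eqref{e:nozero}.

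The normal bundle of the immersion $f$ has degree $C\cdot D-2=-1$. So the curves are rigid, and there are finitely many.
\end{proof}

\subsection{The potentials attached to a curve}
Take a lattice representing a vertex of $\mathcal T_{\lambda_0}$. In a basis of it, and at a general base point, the monodromy $T_a(\lambda)$ around $e_a$ is holomorphic at $\lambda_0$. Let $o_a$ be the order of vanishing of $T_a-1$ at $\lambda_0$. The \emph{mark} of the vertex is the monomial $\prod_av_a^{o_a}$ in four variables $v_a$. If the connection matrix is logarithmic with nilpotent residues, then $o_a$ is the order of vanishing of the residue at $e_a$. If $f(\lambda_0)\notin R$, the mark is $1$ by Lemma~\ref{l:normal}.

For the lattice $L_V$, the number $o_a$ is the order at $\lambda_0$ of the polynomial $\gamma$ attached to $\omega_a$. By Lemma~\ref{l:frob} this polynomial has degree $\theta_a$. So under \eqref{e:product},
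\begin{equation}\label{e:marks}
\prod_av_a^{\theta_a}=\text{the product of the marks of }L_V .
\end{equation}

\begin{lemma}\label{l:tree}
Suppose that $f^*R$ is reduced.
\begin{enumerate}
\item If $f(\lambda_0)\in R_i$, then $\mathcal T_{\lambda_0}$ has two vertices, marked $v_0v_i$ and $v_jv_k$.
\item If $f(\lambda_0)\in R_*$, then $\mathcal T_{\lambda_0}$ is a star. Its centre has trivial reduction and mark $v_0v_1v_2v_3$. Its leaves are parametrized by $\PP^1$. Four of them are marked $v_0^2,v_1^2,v_2^2,v_3^2$, and the others are marked $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\lambda-\lambda_0$.

(1) By (S1), $H$ has a simple zero, while $p-e_i$ and $\mu=w/H$ are $O(\zeta)$. Put $P_p=(P(x)-P(p))/(x-p)$. The normal form \eqref{e:Phi} and a diagonal conjugate of it are
\[
\begin{pmatrix}\mu&H(x-p)\\P_p&-\mu\end{pmatrix},\qquad\begin{pmatrix}\mu&x-p\\HP_p&-\mu\end{pmatrix}.
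\]
They define adjacent vertices, and their residues give the marks $v_jv_k$ and $v_0v_i$. Each reduction is strictly triangular with a nonzero residue. It is therefore a non-split extension and has only one rank one quotient. So there are no other vertices.

(2) By (S2), $(H/\zeta^2,X/\zeta^2,w/\zeta^3)$ is a point of \eqref{e:surface} at which all $X_i$ are units. Let $\Phi'$ be its matrix \eqref{e:Phi} with $a_0=0$. It is regular and irreducible at $\zeta=0$. By \eqref{e:traces}, its four residues have distinct kernels there. The matrix $\Phi$ is diagonally conjugate to $\zeta\Phi'$. This defines a vertex with trivial reduction and mark $v_0v_1v_2v_3$.

Its neighbours correspond to the lines in $\C^2$, the space of solutions of the reduction. After a constant change of basis the line is spanned by $(1,0)^T$, and the neighbour has the matrix
\[
\begin{pmatrix}\zeta\Phi'_{11}&\zeta^2\Phi'_{12}\\ \Phi'_{21}&-\zeta\Phi'_{11}\end{pmatrix}.
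\]
By irreducibility $\Phi'_{21}\ne0$ at $\zeta=0$. So the reduction is non-split and the neighbour is a leaf. Its residue at $e_a$ is nonzero at $\zeta=0$ unless the line is the kernel of the residue $A'$ of $\Phi'/P$ at $e_a$. In that case $A'_{12}$ is a unit, and nilpotency gives $A'_{11}=O(\zeta)$ and $A'_{21}=O(\zeta^2)$. Hence $o_a=2$.
\end{proof}

A \emph{piece} of $C$ is a subset of \eqref{e:product} obtained as follows. At each point over an $R_i$ choose one vertex. At each point over $R_*$ choose either the centre or the whole set of leaves. By \eqref{e:marks}, the parities of the $\theta_a$ are constant on a piece.

\begin{lemma}\label{l:piece}
If a piece $(\PP^1)^d$ lies in $\cV_M$, then $\Delta\colon(\PP^1)^d\to\PP^n$ is an injective morphism.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d$ be the points at which leaves are chosen, and let $V_c$ be the potential obtained by choosing the centres instead. All solutions of $\cL_{V_c}\phi=\lambda_l\phi$ are rational in $x$, and a leaf is a line of solutions $\C\phi_l$. The corresponding lattice is the kernel of the map $L_{V_c}\to\C(x)^d$ which sends $\phi_{V_c}$ to $(\phi_1,\dots,\phi_d)$. It is generated by the monic operator of order $d$ which kills the $\phi_l$. By Crum's formula \cite{Crum} for the iterated Darboux transformation, its potential is
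\begin{equation}\label{e:crum}
V=V_c-2\,\partial_z^2\log\Wr_z(\rho\phi_1,\dots,\rho\phi_d)+\text{const},
\end{equation}
where $\rho$ is the factor attached to $V_c$. Thus $\Delta(V)$ is a fixed divisor plus the divisor of the rational function $\Wr_x(\phi_1,\dots,\phi_d)$. This Wronskian is multilinear in the $\phi_l$. It is never identically zero, because the $\lambda_l$ are distinct. So $\Delta$ is a morphism, and it is injective by Proposition~\ref{p:lattice}.
\end{proof}

\section{Degeneration formula}\label{s:degen}

\subsection{The deformed surfaces}
We replace \eqref{e:surface} by
\begin{equation}\label{e:deformed}
w^2=X_1X_2X_3+\varepsilon^6 .
\end{equation}
This changes neither $\Gamma$ nor the blow-ups which resolve the singular point on it. Resolve that point, and blow up the point $u=-\hbar$ of $\Gamma$. We obtain a projective family $S_{\varepsilon,\hbar}$ over $\C^2$, with divisors $D$ and $\Theta$ as before. We have $S_{0,1}=\bar S$, and $S_{\varepsilon,\hbar}$ is smooth for $\varepsilon\ne0$. The group $\C^*$ acts on the family with weights
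\[
\wt(H,X,w,\varepsilon,\hbar)=(2,2,3,1,1).
\]
In particular $S_{\varepsilon,1}\cong S_{1,1/\varepsilon}$. For $\hbar=0$ the function $H$ is an elliptic fibration, with zero section $\Theta$ and with fibre $D$ over infinity.

Call a stable map of genus zero to $S_{\varepsilon,\hbar}$ \emph{interior} if it has degree one on $D$ and its image contains no component of $D$.

\begin{lemma}[No escape]\label{l:escape}
The interior maps form an open and closed subset of the space of stable maps over $\C^2$.
\end{lemma}

\begin{proof}
Openness is clear. Let interior maps $f_m$ converge to a map $f$ whose image contains a component of $D$. All these maps have degree zero on $D_*$, and each $D_a$ meets $D_*$. So the image of $f$ contains $D_*$. Fix $p_0\in\C$ with $P(p_0)\ne0$. The images of the $f_m$ contain points at which $H\to\infty$ and $X/H\to p_0$.

Use the $\C^*$-action to move these points to $H=1$. The parameters then tend to $(0,0)$ and the degrees do not change. A subsequence converges to a stable map of genus zero to $S_{0,0}$, passing through a point with $H=1$ and $X=p_0$. The fibre $H=1$ has genus one, so a component of the image through this point is horizontal. The total degree on a fibre is one, so this component is a section.

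For a section of $S_{0,0}$, the pair $(X/H,w/H^{3/2})$ maps the $\sqrt H$-line to the elliptic curve $y^2=P(x)$. It is therefore constant. Changing the sign of $\sqrt H$ shows that the constant is a $2$-torsion point. This contradicts $P(p_0)\ne0$.
\end{proof}

Let $U=S_{1,\hbar}\setminus(D\cup\Theta)$ be the affine surface \eqref{e:deformed} with $\varepsilon=1$. It is the Milnor fibre of the $D_4$ singularity. So $\Lambda=H_2(U,\Z)$, with minus the intersection form, is the root lattice $D_4$. A class $\beta\in H_2(S_{1,\hbar},\Z)$ defines by intersection a \emph{weight} $\varpi(\beta)\in\Lambda^*$. So does a proper map $\C\to U$.

The orthogonal complement of $\Theta$ and $D$ is the lattice $E_8$. It contains $\Lambda$ and the orthogonal copy of $D_4$ spanned by $D_*,D_1,D_2,D_3$. Both are primitive, because $D_4$ has no proper even overlattice. So $E_8$ glues their discriminant groups isomorphically. This matches the four cosets of $\Lambda$ in $\Lambda^*$ with the four curves $D_a$, the trivial coset going to $D_0$.

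Consider the classes $\beta$ of degree one on $D_a$ and zero on the other components of $D$. It follows that they are determined by $M(\beta)$ and $\varpi(\beta)$, and that for each $M(\beta)$ the weight takes every value in the coset matched with $D_a$. Write $\beta=\Theta+mD+\beta'$ with $\beta'\in E_8$, so that $m=\beta\cdot\Theta+1$. The projection of $\beta'$ to the second copy of $D_4$ has norm $0$ if $a=0$ and norm $1$ otherwise. Hence the arithmetic genus $g(\beta)$ satisfies
\begin{equation}\label{e:genus}
2g(\beta)=\beta^2+1=M(\beta)-|\varpi(\beta)|^2 .
\end{equation}

We use the following result of Bryan and Leung \cite[\S\S5--6]{BL}. On a rational elliptic surface with twelve nodal fibres $N_l$ and a section $\sigma$, consider the stable maps of genus zero with image cycle $\sigma+\sum k_lN_l$. They form an open and closed substack. Its virtual class has degree $\prod_l\mathrm{par}(k_l)$, where $\mathrm{par}$ is the partition function.

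\begin{proposition}\label{p:BL}
Assume $t^2-t+1\ne0$, and let $\beta$ be as above. For every $\hbar$, the virtual number of interior maps of class $\beta$ to $S_{1,\hbar}$ is the coefficient of $q^{2g(\beta)}$ in $\prod_k(1-q^{2k})^{-6}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:escape} the interior maps are proper over the $\hbar$-line. So their virtual number does not depend on $\hbar$ \cite{BF}. Take $\hbar=0$. The cubic $P$ has two distinct nonzero critical values, and a fibre other than $D$ is singular exactly when $-H^{-3}$ is one of them. So there are six such fibres, all nodal.

The class $\beta$ is a section $\sigma$ plus a vertical divisor. Distinct $D_a$ lie in distinct discriminant classes, so $\sigma$ meets the same $D_a$ as $\beta$. Hence $\beta=\sigma+g(\beta)D$, and $\sigma$ is unique. An interior map therefore has image cycle $\sigma+\sum_{l=1}^6k_lN_l$ with $\sum k_l=g(\beta)$. Deform the surface to one with twelve nodal fibres. The section and these six fibres persist, and the maps onto their union remain open and closed. The result of Bryan and Leung now gives the claim.
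\end{proof}

\subsection{Local models}
Let $f$ satisfy the conclusions of Theorem~\ref{t:trans}, and view it as a map to $\bar S=S_{0,1}$. We study its deformations in the family $S_{\varepsilon,1}$. Near a point $\lambda_0$ with $f(\lambda_0)=o$, every deformation has a preferred local coordinate $\zeta$.

\smallskip\noindent\textbf{Type $i$} (the point lies over $R_i$). We take $\zeta=H$, of weight $2$, and expand
\[
X_i=\sum\alpha_l\zeta^l,\qquad w=\sum\beta_l\zeta^l .
\]
The \emph{principal coefficients} are $\alpha_0,\beta_0,\beta_1$, with weights $2,3,1$. They vanish at $f$, and so does $\alpha_1$. Put $\ell=3$. The \emph{model} consists of the solutions of \eqref{e:deformed} of the form
\[
H=\zeta,\qquad X_i=\alpha_0,\qquad w=\beta_0+\beta_1\zeta .
\]

\smallskip\noindent\textbf{Type $*$} (the point lies over $R_*$). By the Morse lemma we write $X=\zeta^2+c$, with $\zeta$ of weight $1$ and its sign fixed by continuity. We expand
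\[
H=\sum\alpha_l\zeta^l,\qquad w=\sum\beta_l\zeta^l .
\]
The principal coefficients are $c,\alpha_0,\alpha_1,\beta_0,\beta_1,\beta_2$, with weights $2,2,1,3,2,1$. They vanish at $f$. The values $\bar\alpha,\bar\beta$ of $\alpha_2,\beta_3$ at $f$ satisfy
\begin{equation}\label{e:leading}
\bar\beta^2=(1-\bar\alpha)(1-t\bar\alpha)\ne0 .
\end{equation}
Put $\ell=6$. The model consists of the solutions of \eqref{e:deformed} of the form
\[
X=\zeta^2+c,\quad H=\alpha_0+\alpha_1\zeta+\bar\alpha\zeta^2,\quad w=\beta_0+\beta_1\zeta+\beta_2\zeta^2+\bar\beta\zeta^3 .
\]

In both types the model is a system of $\ell$ weighted homogeneous equations in $\varepsilon$ and the $\ell$ principal coefficients. The equations have weights $6,4,2$ in type $i$ and $6,5,\dots,1$ in type $*$.

\begin{lemma}\label{l:model}
For $\varepsilon=0$ the models have only the zero solution. For $\varepsilon=1$ they have $8$ solutions in type $i$ and $30$ in type $*$, counted with multiplicity.
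\end{lemma}

\begin{proof}
Let $\varepsilon=0$, so that $X_1X_2X_3$ is a square. In type $i$, if $\alpha_0\ne0$, then $X_j$ and $X_k$ are linear with distinct roots, which is impossible. So $\alpha_0=0$ and $w=0$.

In type $*$ the $X_i$ have degree exactly two. Suppose that $H$ is not proportional to $X$. Then the $X_i$ are three distinct members of a pencil. If the pencil has no base point, all three are squares, whereas a pencil contains at most two squares. If it has a base point, the remaining roots of the $X_i$ are distinct, and $X_1X_2X_3$ has a simple root. So $H=\bar\alpha X$ and $w^2=\bar\beta^2X^3$. This forces $c=0$, and then all principal coefficients vanish.

The weighted B\'ezout numbers are $48/6=8$ and $720/24=30$.
\end{proof}

A solution with $\varepsilon=1$ is a proper map $\C\to U$, so it has a weight $\varpi\in\Lambda^*$. Let $\chi_i$ and $\chi_*$ be the sums of $e^{\varpi}\in\Z[\Lambda^*]$ over the solutions, with multiplicities. The models of type $*$ form a finite flat family over the connected curve \eqref{e:leading}, and the weight is locally constant. So $\chi_*$ does not depend on $(\bar\alpha,\bar\beta)$. For an $\mathbb A^1$-curve $C$ write
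\[
\chi^C=\chi_1^{C\cdot R_1}\chi_2^{C\cdot R_2}\chi_3^{C\cdot R_3}\chi_*^{C\cdot R_*}.
\]

\begin{proposition}\label{p:local}
For small $\varepsilon>0$, the stable maps to $S_{\varepsilon,1}$ near $f$ form a finite scheme. The sum of $e^\varpi$ over this scheme, with multiplicities, is $\chi^C$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the germ at $f$ of the space of stable maps over the $\varepsilon$-line. All the Taylor coefficients above are functions on $\mathcal H$. Let $\xi$ be the list of the principal coefficients at all points over $o$.

\smallskip\noindent\textbf{Step 1: $(\xi,\varepsilon)$ embeds $\mathcal H$.}
We claim that the sheaf of first order deformations of $f\colon\PP^1\to\bar S$ which fix the principal coefficients is $f^*T_S$. This is clear away from $o$. Near a point over $o$ both sheaves contain the reparametrizations, so we may keep $\zeta$ fixed. In type $i$, the variation of $w$ is then an arbitrary multiple of $\zeta^2$. It determines the variation of $X$, which is again a multiple of $\zeta^2$. In type $*$, the variation of $H$ is an arbitrary multiple of $\zeta^2$. It determines the variation of $w$, which is a multiple of $\zeta^3$. These are exactly the variations of the coordinates $w/H^2$ in (S1) and $H/X$ in (S2). This proves the claim.

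The normal bundle is $\cO(-1)$, so
\[
H^0(f^*T_S)=H^0(T_{\PP^1}),\qquad H^1(f^*T_S)=0 .
\]
By the first equality, $\xi$ and $\varepsilon$ generate the maximal ideal of $\mathcal H$.

\smallskip\noindent\textbf{Step 2: the equations of $\mathcal H$.}
Write each of the other Taylor coefficients as a convergent series in $(\xi,\varepsilon)$. At each point over $o$, substitute these series in \eqref{e:deformed} and take the coefficients of $1,\zeta,\dots,\zeta^{\ell-1}$. This gives a system $\mathcal G(\xi,\varepsilon)=0$, with as many equations as there are principal coefficients. It holds on $\mathcal H$. We show that it defines $\mathcal H$.

Let $B_m$ be the quotient of $\C[[\xi,\varepsilon]]$ by $(\mathcal G)$ and the $m$-th power of the maximal ideal. It suffices to construct, for each $m$, a deformation over $B_m$ whose principal coefficients are the classes of $\xi$. Suppose this is done for $m$, and let $I$ be the kernel of $B_{m+1}\to B_m$. The other Taylor coefficients of this deformation are the chosen series.

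Near a point over $o$, lift the deformation to $B_{m+1}$, using $\xi$ and the chosen series for the coefficients of order less than $\ell$. Then \eqref{e:deformed} holds up to an error in $I\zeta^\ell\cO$. In type $i$, the $X$-derivative of $X_1X_2X_3$ has order two along $f$. So the error is removed by changing $X$ by an element of $I\zeta\cO$. In type $*$, it is removed by changing $w$ by an element of $I\zeta^3\cO$. Neither change affects the principal coefficients. Away from $o$ the family is smooth, so local lifts exist there too. By Step~1, the obstruction to gluing the local lifts without changing the principal coefficients lies in $H^1(f^*T_S)\otimes I=0$.

\smallskip\noindent\textbf{Step 3: rescaling.}
The part of lowest weight of $\mathcal G$ is the product of the models. By Lemma~\ref{l:model} this part has an isolated zero when $\varepsilon=0$. In that situation the terms of higher weight do not change the multiplicity of the zero \cite[\S12]{AGV}. So $\mathcal H$ is finite and flat over the $\varepsilon$-line, and its degree is the product of the numbers $8$ and $30$.

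Substitute $\xi=\varepsilon^{\wt\xi}\xi'$ and divide each equation by the power of $\varepsilon$ given by its weight. As $\varepsilon\to0$, the system converges to the product of the models with $\varepsilon=1$. Each solution of the limit system attracts as many solutions as its multiplicity. By the degree count there are no others.

Finally, take a compact cycle in $U$ and move it to $S_{\varepsilon,1}$ by the $\C^*$-action. On it, $H$ and $X$ are $O(\varepsilon^2)$. So a deformed curve can meet it only near the points over $o$, and only where $\zeta=O(\varepsilon^{\wt\zeta})$. After rescaling, the curve converges uniformly on these discs to solutions of the models. Its weight is therefore the sum of their weights.
\end{proof}

\subsection{Counting the curves}

\begin{theorem}\label{t:count}
For generic $t$,
\begin{equation}\label{e:count}
\sum_Cq^{M(C)}\chi^C=\prod_{k\ge1}(1-q^{2k})^{-6}\sum_{\varpi\in\Lambda^*}e^\varpi q^{|\varpi|^2},
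\end{equation}
where $C$ runs over the $\mathbb A^1$-curves. Moreover $\chi_1,\chi_2,\chi_3$ are the characters of the three irreducible $8$-dimensional representations of $\so(8)$, and $\chi_*-2$ is the adjoint character.
\end{theorem}

\begin{proof}
Fix $M$. The interior maps to $S_{\varepsilon,1}$ with $M(\beta)=M$ have bounded degree. By Lemma~\ref{l:escape} their limits as $\varepsilon\to0$ are interior maps to $\bar S$. Every curve in $\bar S$ meets $D$, so such a limit has only one component which is not contracted. By stability it is the normalization of an $\mathbb A^1$-curve. So for small $\varepsilon$ the interior maps are exactly those of Proposition~\ref{p:local}. They form a scheme of the expected dimension zero, whose virtual number is its length. Proposition~\ref{p:BL} and \eqref{e:genus} now give \eqref{e:count}.

The curve $X_i=w=0$ has $M=1$ and meets $D_i$. It contributes $\chi_i$, whose coefficients sum to $8$. The corresponding part of the right side is the sum over the eight vectors of norm one in the coset matched with $D_i$. All contributions are non-negative, so $\chi_i$ is this sum. The curve $H=0$ has $M=2$ and contributes $\chi_*$, whose coefficients sum to $30$. The coefficient of $q^2$ on the right is $6$ plus the sum over the $24$ roots, so it equals $\chi_*$.
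\end{proof}

The fundamental characters are algebraically independent. So \eqref{e:count} determines the number of curves with given degree and given intersection numbers with the components of $R$. From now on we treat $\chi_1,\chi_2,\chi_3,\chi_*$ as variables.

\begin{corollary}\label{c:Z}
For generic $t$, the sum of $q^{M(C)}\chi^C$ over the $\mathbb A^1$-curves with $C\cdot R_2\equiv C\cdot R_3\pmod2$ is
\[
Z(\chi_1,\chi_2,\chi_3,\chi_*)=\prod_{j\ \mathrm{odd}}F(q^j)\prod_{k\ge1}(1-q^{4k})^{-2},
\]
where
\[
F(s)=1+s^4+\chi_1(s+s^3)+\chi_*s^2+\frac{\chi_2\chi_3(s^3+s^5)+(\chi_2^2+\chi_3^2)s^4}{(1-s^2)^2}.
\]
\end{corollary}

\begin{proof}
Write $\Lambda^*=\Z^4\cup(\Z+\frac12)^4$ so that the weights of $\chi_1$ lie in $\Z^4$. The congruence says that $\chi^C$ is supported on $\Z^4$. By the Jacobi triple product,
\[
\sum_{\varpi\in\Z^4}e^\varpi q^{|\varpi|^2}=\prod_k(1-q^{2k})^4\prod_{j\ \mathrm{odd}}\ \sum_{r=0}^8q^{jr}\,{\wedge^r}\chi_1 .
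\]
Also $\prod_k(1-q^{2k})=\prod_{j\ \mathrm{odd}}(1-q^{2j})\prod_k(1-q^{4k})$. So the formula holds with $F(s)=(1-s^2)^{-2}\sum_rs^r\,{\wedge^r}\chi_1$. It remains to insert ${\wedge^{8-r}}\chi_1={\wedge^r}\chi_1$ and the standard identities
\[
{\wedge^2}\chi_1=\chi_*-2,\qquad{\wedge^3}\chi_1=\chi_2\chi_3-\chi_1,\qquad{\wedge^4}\chi_1=\chi_2^2+\chi_3^2-2\chi_*+2 .\qedhere
\]
\end{proof}

\section{Counting equilibria}

\subsection{The completed critical locus}\label{ss:complete}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Proposition~\ref{p:degree}, Theorem~\ref{t:trans} and \eqref{e:product}, the set $\cV_M$ is a finite disjoint union of pieces. By Lemma~\ref{l:piece} they are closed and connected, so they are the connected components.

By \eqref{e:marks} and Lemma~\ref{l:tree}, $\theta_2+\theta_3\equiv C\cdot R_2+C\cdot R_3\pmod2$. So we must count the pieces with even $\theta_3$ on the curves of Corollary~\ref{c:Z}. First count all pieces with the weight $y^d$. A point over $R_i$ gives a factor $2$, and a point over $R_*$ gives $y+1$. With the weight $(-1)^{\theta_3}y^d$ these factors become $0$ and $y-1$. Hence
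\[
\sum N_{M,d}\,q^My^d=\tfrac12\big(Z(2,2,2,y+1)+Z(0,0,0,y-1)\big).
\]
The two substitutions turn $F$ into $F_+$ and $F_-$.
\end{proof}

A point of $\cV_M$ is isolated exactly when the centre is chosen at every point over $R_*$. So \eqref{e:marks} gives a refinement.

\begin{corollary}\label{c:theta}
Let $t$ be generic and let $\theta_2,\theta_3$ be even. The number of isolated points of $\cV_M$ with given $(\theta_a)$ is the coefficient of $q^M\prod_av_a^{\theta_a}$ in
\[
Z(v_0v_1+v_2v_3,\ v_0v_2+v_1v_3,\ v_0v_3+v_1v_2,\ v_0v_1v_2v_3).
\]
\end{corollary}

\subsection{Isolated equilibria}\label{ss:isolated}

\begin{lemma}\label{l:shift}
The potentials $V(z)$ and $V(z+\omega_i)$ define the same map $f$. At each $\lambda_0$, their marks differ by exchanging $v_0$ with $v_i$ and $v_j$ with $v_k$.
\end{lemma}

\begin{proof}
The translation induces an involution of $\PP^1\setminus\{e_a\}$ which permutes the punctures in this way. It pulls back the first projective local system to the second. A projective local system has at most one lift with unipotent local monodromies, so the same holds for the two local systems themselves. The involution fixes the isotopy class of every non-peripheral simple closed curve, since these curves lift to straight lines on $E$. By Fricke's theorem, the traces along these curves and around the punctures determine an irreducible $SL_2$ local system. So the two local systems are isomorphic for general $\lambda$.
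\end{proof}

Put $\Sigma=\chi_1^2+\chi_2^2+\chi_3^2$. The coefficients of $q^5,\dots,q^8$ in $Z$ are
\begin{equation}\label{e:low}
\begin{aligned}
Z_5&=3\chi_1+3\chi_2\chi_3+\chi_1\chi_*,\\
Z_6&=2\Sigma+\chi_1\chi_2\chi_3+3\chi_*,\\
Z_7&=6\chi_1+7\chi_2\chi_3+2\chi_1\chi_*+\chi_1(\chi_2^2+\chi_3^2),\\
Z_8&=7+5\Sigma+4\chi_1\chi_2\chi_3+\chi_*^2 .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:B}]
(1) By Proposition~\ref{p:crit}, $I_M$ counts the isolated points of $\cV_M$ with all $\theta_a\le2$ and all $m_l=1$. So $I_M\le J_M$.

Suppose that $M\le8$ and that $V$ is isolated with some $m_l\ge2$. Then $\sum\theta_a^2\le2(M-6)$. Each mark of an isolated potential involves at least two variables. So either $\chi^C=1$, or $M=7$ and $\chi^C=\chi_1$.

In the first case $V$ is the only potential on its curve. By Lemma~\ref{l:shift} it is invariant under all half-periods. The pole then has four translates, which forces $M\ge12$.

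In the second case $m_l=2$, and $\pm z_l$ are the only poles of $V$ outside the half-periods. By Lemma~\ref{l:shift} the other potential on the curve is $V(z+\omega_2)$, so its poles outside the half-periods also have $m=2$. On the other hand, the two lattices are adjacent, so it arises from $V$ by one Darboux transformation as in \eqref{e:crum}. A solution has order $-2$ or $3$ at $z_l$, so this transformation changes $m_l$ to $1$ or $3$. This is a contradiction.

(2) An isolated point with all $\theta_a\le2$ has at most four marks different from $1$. So $\chi^C$ has degree at most four, and the curve carries at most $16$ isolated points. When all four variables equal $1$, we have $F(s)-1-s^4\le4s/(1-s)^2$ for $0<s<1$. Hence, for $0<q<1$,
\[
\sum_MJ_Mq^M\le16\Big(1+\frac4{(1-q)^3}\Big)^4\prod_{j\ \mathrm{odd}}(1+q^{4j})\prod_k(1-q^{4k})^{-2}.
\]
For $q=e^{-h}$ and $h\to0$, the logarithm of the right side is asymptotic to $(\frac1{96}+\frac1{12})\pi^2/h=3\pi^2/(32h)$. Taking $h=\pi\sqrt{3/(32M)}$ gives the bound for $J_M$.

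The number $O_M$ counts the partitions of $M$ in which even parts have even multiplicity and no odd part has multiplicity two. Keep only those in which the odd parts have multiplicities congruent to $0$ or $1$ modulo $3$. Their number $b_M$ satisfies
\[
\sum_Mb_Mq^M=\prod_{j\ \mathrm{odd}}\frac{1+q^j}{1-q^{3j}}\prod_k\frac1{1-q^{4k}} .
\]
The logarithm of this product is asymptotic to $(\frac1{24}+\frac1{36}+\frac1{24})\pi^2/h=\pi^2/(9h)$. By the Tauberian theorem of Hardy and Ramanujan \cite{HR}, if $b_M\ge0$ and $\log\sum b_Me^{-hM}\sim A/h$, then $\log\sum_{m\le M}b_m\sim2\sqrt{AM}$. The factors $(1-q^3)^{-1}$ and $(1-q^4)^{-1}$ give $b_M\ge b_m$ for all $m\le M-6$. So $\log b_M\sim\frac23\pi\sqrt M$. Finally $\sqrt{3/8}<2/3$.
\end{proof}

Bourget and Troost \cite[\S2.5]{BT1} use different identifications. For odd $M$ they also divide by the simultaneous translation by $\omega_1$. For even $M$ they divide by all simultaneous half-period translations, but they allow only even numbers of sign changes.

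\begin{corollary}
With these identifications and for generic $t$, the potentials for $\so(5)$, $\so(7)$ and $\so(8)$ have exactly $7$, $17$ and $34$ isolated critical points.
\end{corollary}

\begin{proof}
Go through the monomials of $Z_5$, $Z_7$ and $Z_8$ in \eqref{e:low}. By Lemmas~\ref{l:tree} and~\ref{l:shift}, on each curve the isolated points of $\cV_M$ with all $\theta_a\le2$ form one orbit of the allowed translations. They are critical points by Theorem~\ref{t:B}. The numbers of curves are $7$, $17$ and $27$.

For $M=8$, a potential splits into two classes under even sign changes exactly when no particle lies at a half-period. This happens for the seven curves with $\chi^C=1$. A half-period translation permutes the eight points $\pm z_l$ of such a potential by four transpositions. This permutation is even, so it involves an even number of sign changes, and the two classes stay distinct. The total is $27+7=34$.
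\end{proof}

\begin{example}\label{ex:12}
The inequality $I_M\le J_M$ is strict for $M=12$. Consider
\[
V=-\frac14\sum_a\wp(z-\omega_a)+6\sum_{2z_0=\omega_1}\wp(z-z_0).
\]
It is invariant under all half-periods and is even about each $z_0$. So it lies in $\cV_{12}$ by Lemma~\ref{l:frob}, and it is not a critical point.

Since all $\theta_a$ vanish, its curve can meet $R$ only in $R_*$, and $V$ is given by a leaf at each such point. The potential $V_c$ given by the centres is also invariant, by Lemma~\ref{l:shift}. The translations act projectively on the solution spaces of $V_c$, and so on each $\PP^1$ of leaves. They permute the four special leaves freely. A Klein four-group of M\"obius transformations has no fixed point, whereas $V$ is fixed. So the curve does not meet $R$, and $V$ is isolated for generic $t$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

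\bibitem{AABTV} J.~Aguilera Damia, R.~Argurio, A.~Bourget, V.~Tatitscheff and R.~Vandepopeliere, \emph{Global variants of $\mathcal N=1^*$ theories and Calogero--Moser systems}, arXiv:2504.01502.

\bibitem{AMM} H.~Airault, H.~P.~McKean and J.~Moser, \emph{Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977), 95--148.

\bibitem{ACL} P.~Argyres, O.~Chalykh and Y.~L\"u, \emph{Inozemtsev system as Seiberg--Witten integrable system}, arXiv:2101.04505.

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{BT1} A.~Bourget and J.~Troost, \emph{Duality and modularity in elliptic integrable systems and vacua of $\mathcal N=1^*$ gauge theories}, arXiv:1501.05074.

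\bibitem{BT2} A.~Bourget and J.~Troost, \emph{Counting the massive vacua of $\mathcal N=1^*$ super Yang--Mills theory}, J. High Energy Phys. \textbf{08} (2015), 106.

\bibitem{BT3} A.~Bourget and J.~Troost, \emph{On the $\mathcal N=1^*$ gauge theory on a circle and elliptic integrable systems}, arXiv:1511.03116.

\bibitem{BL} J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of $K3$ surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), 371--410.

\bibitem{CWW} Y.-C.~Chou, C.-L.~Wang and P.-S.~Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

\bibitem{Crum} M.~M.~Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford \textbf{6} (1955), 121--127.

\bibitem{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem{DW} R.~Donagi and E.~Witten, \emph{Supersymmetric Yang--Mills theory and integrable systems}, Nuclear Phys. B \textbf{460} (1996), 299--334.

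\bibitem{Dor} N.~Dorey, \emph{An elliptic superpotential for softly broken $\mathcal N=4$ supersymmetric Yang--Mills theory}, J. High Energy Phys. \textbf{07} (1999), 021.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{FK} M.~Fazzi and K.~Krawczyk, \emph{Black holes, the Bethe ansatz, and elliptic Calogero--Moser systems}, arXiv:2608.19324.

\bibitem{HR} G.~H.~Hardy and S.~Ramanujan, \emph{Asymptotic formulae for the distribution of integers of various types}, Proc. London Math. Soc. \textbf{16} (1917), 112--132.

\bibitem{IIS} M.~Inaba, K.~Iwasaki and M.-H.~Saito, \emph{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part II}, arXiv:math/0605025.

\bibitem{KT} S.~P.~Kumar and J.~Troost, \emph{Geometric construction of elliptic integrable systems and $\mathcal N=1^*$ superpotentials}, J. High Energy Phys. \textbf{01} (2002), 020.

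\bibitem{Mum} D.~Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 115--153.

\bibitem{NSW} S.~G.~Naculich, H.~J.~Schnitzer and N.~Wyllard, \emph{Vacuum states of $\mathcal N=1^*$ mass deformations of $\mathcal N=4$ and $\mathcal N=2$ conformal gauge theories and their brane interpretations}, Nuclear Phys. B \textbf{609} (2001), 283--312.

\bibitem{Oka} K.~Okamoto, \emph{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e}, Japan. J. Math. \textbf{5} (1979), 1--79.

\bibitem{Tre} A.~Treibich, \emph{Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth}, arXiv:2501.16483.

\bibitem{Vak} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

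\end{thebibliography}
\end{document}
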